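\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\VR}{\operatorname{VR}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{Vietoris--Rips complexes, staircases and complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}
\vspace{0.2cm}
We determine the dimension in which the homology of Vietoris--Rips complexes becomes hard to compute. For a finite set of points in the plane, we show that all integral homology groups can be found in polynomial time, although the complex may have exponentially many maximal simplices. For points in $\R^3$, we show that deciding whether a given homology group is non-zero is NP-hard, and that computing Betti numbers is \#P-hard. Both proofs adapt the reductions of independence complexes that Przytycki and Silvero used for extreme Khovanov homology. As applications, we obtain polynomial algorithms in the plane for contractibility and, for generic point sets, for the birth and death times of persistent homology in all degrees.

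\tableofcontents

\section{Introduction}

The Vietoris--Rips complex $\VR(X;\rho)$ of a finite set $X\subset\R^m$ has as simplices the subsets of diameter at most $\rho$. This paper settles the following problem for every $m$.

\begin{problem}\label{problem}
Fix $m$. Given a finite set $X\subset\Q^m$, a rational scale $\rho>0$ and a degree $d$, can $H_d(\VR(X;\rho);\Z)$ be computed in polynomial time?
\end{problem}

The degree is part of the input. Linear algebra on the $(d+1)$-skeleton takes time $n^{O(d)}$ for $n$ points, so the issue is whether the exponent can be made independent of $d$. On the line this is easy, because all components are contractible. At the other extreme, Adamaszek and Stacho \cite{AS} proved that computing the homology of clique complexes is NP-hard. Adams, Coldren and Willmot \cite[Introduction]{ACW} observed that this gives hardness for Vietoris--Rips complexes when $m$ is unbounded, and they singled out $\R^2$ and $\R^3$ as cases in which hardness was not known.

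Earlier results in the plane concern low degrees or special configurations. The fundamental group is free \cite{CSEG}, and contractibility of a loop can be tested efficiently \cite{CEW}. A simplex of largest dimension can be found in polynomial time \cite{CCJ}. Algorithms for all degrees are known for points on a circle \cite{AAFPP} and, more generally, on a smooth strictly convex curve whose convex hull contains its evolute \cite{ACW}. Planar Vietoris--Rips complexes that are pseudomanifolds are classified in \cite{AFV,SK}. We place no restriction on the degree or on the configuration.

\begin{theorem}\label{thmplane}
There is an algorithm which, given a finite set $X\subset\Q^2$ and a rational $\rho>0$, computes the groups $H_d(\VR(X;\rho);\Z)$ for all $d$, in time polynomial in the size of the input.
\end{theorem}

Each group is returned as a list of cyclic summands, with multiplicities written in binary. One dimension higher the situation changes.

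\begin{theorem}\label{thmspace}
Given a finite set $X\subset\Q^3$, a rational $\rho>0$ and an integer $d$, it is NP-hard to decide whether $H_d(\VR(X;\rho);\Z)\neq0$, and it is \#P-hard to compute the rank of this group.
\end{theorem}

Thus, unless $\mathrm P=\mathrm{NP}$, the answer to Problem \ref{problem} is positive exactly when $m\leq2$. Theorem \ref{thmplane} has the following consequences.

\begin{corollary}\label{corintro}
For a finite set $X\subset\Q^2$, the following can be done in polynomial time.
\begin{enumerate}
\item[(a)] Deciding whether $\VR(X;\rho)$ is contractible.
\item[(b)] Finding, for every degree and every scale, how many bars of the rational persistence barcode of $X$ begin and how many end at that scale, provided the distances between points of $X$ are distinct.
\end{enumerate}
\end{corollary}

Our method comes from the work of Przytycki and Silvero \cite{PS2} on closed $4$-braids. They compute certain independence complexes in polynomial time by splitting off cones whose attaching maps are null-homotopic, and by contracting paths of length three. A Vietoris--Rips complex is the independence complex of the graph joining points at distance greater than $\rho$. In the plane we apply their splitting to the slices cut out by a moving line. In $\R^3$ we use both reductions to encode vertex covers.

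The question whether planar Vietoris--Rips complexes are wedges of spheres \cite[Problem 7.3]{AFV} is a different one, and it plays no role here. Knowing that a complex is a wedge of spheres does not tell how many spheres there are: the hard instances of Theorem \ref{thmspace} are all of this kind. \\

The plan of the paper is the following.

Section \ref{secrips} contains the plane geometry we need. In Section \ref{secind} we recall the reductions of independence complexes and apply them to subgraphs of the square grid.

In Section \ref{secslices} we replace a planar complex by a sequence of slices. This allows us to outline the proof of Theorem \ref{thmplane} in Section \ref{secoutline}. The proof occupies Sections \ref{secstair} and \ref{secmove}.

Theorem \ref{thmspace} is proved in Section \ref{secthree}. Corollary \ref{corintro} and some questions are discussed in Section \ref{secfinal}.

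\section{Vietoris--Rips complexes in the plane}\label{secrips}

Two points are \emph{near}, written $p\sim q$, if $|p-q|\leq\rho$. Otherwise they are \emph{far}. Every point is near itself. A \emph{clique} is a set of pairwise near points.

Let $X\subset\R^2$ have $n$ points. If we increase $\rho$ slightly and then move the points very little, the relation $\sim$ does not change. Hence we may assume that $\rho=1$ and that no two points share a coordinate. Our algorithm uses only the relation $\sim$ and the orders of the points by each coordinate, so it can break ties arbitrarily.

We write $p<q$ if $p$ has smaller first coordinate than $q$, and $\max$ and $\min$ refer to this order. The words \emph{higher} and \emph{lower} refer to the second coordinate.

\begin{lemma}\label{geometry}
The relation $\sim$ on $X$ has the following properties.
\begin{enumerate}
\item[(G1)] Let $r\leq r'$ lie on or above a horizontal line, and let $c\leq c'$ lie on or below it. If $r\sim c'$ and $r'\sim c$, then $r\sim c$ or $r'\sim c'$.
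\item[(G2)] Let $r$ be at least as high as $w$ and let $c$ be at most as high as $w$. Suppose that $r\leq w\leq c$ or $c\leq w\leq r$. If $r\sim c$, then $r\sim w$ and $c\sim w$.
\item[(G3)] Let $a,a'$ lie above a horizontal line and let $b,b'$ lie below it. If each of $a,a'$ is near each of $b,b'$, then $a\sim a'$ or $b\sim b'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(G1) Put $u=r-c'$, $u'=r'-c$, $v=r-c$ and $v'=r'-c'$. These vectors have non-negative second coordinates, and $u+u'=v+v'$. The first coordinates $v_1,v_1'$ lie in $[u_1,u_1']\subset[-1,1]$. Since $f(t)=\sqrt{1-t^2}$ is concave,
$$f(v_1)+f(v_1')\geq f(u_1)+f(u_1')\geq u_2+u_2'=v_2+v_2'.$$
Therefore $v_2\leq f(v_1)$ or $v_2'\leq f(v_1')$, that is, $|v|\leq1$ or $|v'|\leq1$.

(G2) The point $w$ lies in the axis-parallel rectangle with diagonal $rc$.

(G3) Suppose first that one of the four points is in the convex hull of the others, say $a$. The unit disk centered at $a'$ contains $a',b,b'$, so it contains $a$. Otherwise the points span a convex quadrilateral. The segments $aa'$ and $bb'$ are disjoint, so they are opposite sides. The sum of their lengths is at most the sum of the diagonals, which is at most $2$.
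\end{proof}

Property (G1) is a variant of the crossing lemma \cite[Proposition 2.1]{CSEG}. Ordered bipartite graphs with this property are studied in \cite{HHLM} as cocomparability bigraphs.

\section{Independence complexes}\label{secind}

\subsection{Basic results}

The simplices of the independence complex $I(G)$ are the sets of pairwise non-adjacent vertices of the graph $G$. We write $st(v)$ for the set formed by a vertex $v$ and its neighbors, and $\Sigma$ for suspension. We regard the empty complex as $S^{-1}$. Homology has integer coefficients unless stated otherwise.

\begin{lemma}\label{gluing}
Let a finite complex be the union of subcomplexes $Y$ and $C$, with $C$ contractible. If $Y\cap C\hookrightarrow Y$ is null-homotopic, then $Y\cup C\simeq Y\vee\Sigma(Y\cap C)$. In particular, if $I(G-st(v))\hookrightarrow I(G-v)$ is null-homotopic, then
$$I(G)\simeq I(G-v)\vee\Sigma I(G-st(v)).$$
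\end{lemma}

This is standard, since $Y\cup C$ is equivalent to the mapping cone of the inclusion. The form for graphs is \cite[Proposition 3.3]{PS2}. The second reduction is due to Csorba, in the generality given by Przytycki and Silvero.

\begin{proposition}[\cite{Cs,PS1}; see {\cite[Proposition 3.5]{PS2}}]\label{csorba}
Suppose that $H$ arises from $G$ by contracting to a point a path of length three whose two inner vertices have degree two. Then $I(G)\simeq\Sigma I(H)$.
\end{proposition}

We also need a consequence of Quillen's fiber theorem \cite[Theorem 10.5]{Bj}. Let $\Delta$ be a simplex. The cells of $\Delta\times\Delta$ are the products $A\times B$ of non-empty sets of vertices.

\begin{lemma}\label{fiber}
Let $Y$ be a subcomplex of $\Delta\times\Delta$, with image $L$ under the first projection. If $\{B: A\times B\subset Y\}$ is contractible for every simplex $A$ of $L$, then $Y\to L$ is a homotopy equivalence.
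\end{lemma}

\begin{proof}
The poset of cells $A'\times B$ with $A'\supset A$ deformation retracts to the given complex, by $A'\times B\mapsto A\times B$.
\end{proof}

\subsection{Vertex covers and grid graphs}

Let $\Gamma$ be a graph with $N\geq 2$ vertices. Construct $G_\Gamma$ by placing a new vertex in the middle of every edge of $\Gamma$, and attaching two triangles at every original vertex. If $\Gamma$ is planar, so is $G_\Gamma$. The use of forced local choices to encode a hard problem follows \cite{AS}.

\begin{proposition}\label{covers}
The complex $I(G_\Gamma)$ is homotopy equivalent to a wedge with one sphere $S^{2N-|U|-1}$ for each vertex cover $U$ of $\Gamma$.
\end{proposition}

\begin{proof}
Let $H$ be an induced subgraph of $G_\Gamma$ containing an original vertex $v$ and its two triangles. Let $H_0$ be obtained by deleting these five vertices. Then $H-v$ is the disjoint union of $H_0$ and two edges, so $I(H-v)=\Sigma^2I(H_0)$. Any endpoint of these edges cones off $I(H-st(v))\subset I(H_0)$. By Lemma \ref{gluing},
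$$I(H)\simeq\Sigma^2I(H_0)\vee\Sigma I(H-st(v)).$$
Both graphs on the right contain all the other original vertices of $H$ and their triangles. So we can apply this formula to each original vertex in turn.

We get one summand for each set $U$ of vertices of $\Gamma$, namely the set of vertices at which the second term was chosen. This summand is $\Sigma^{2N-|U|}I(H_U)$, where $H_U$ has one isolated vertex for each edge of $\Gamma$ not covered by $U$. Finally, $I(H_U)=S^{-1}$ if $U$ is a cover, and $I(H_U)$ is a simplex otherwise.
\end{proof}

For a finite set $W\subset\Z^2$, let $G_W$ be the graph joining the points of $W$ at distance one.

\begin{proposition}\label{grid}
Given a planar graph $G$, one can find in polynomial time a set $W\subset\Z^2$ and an integer $s\geq0$ such that $I(G_W)\simeq\Sigma^sI(G)$.
\end{proposition}

\begin{proof}
Fix a planar embedding. At a vertex $v$ of degree at least four, transfer two consecutive edges to a new vertex, and join that vertex to $v$ by a path of length three. This preserves planarity and, by Proposition \ref{csorba}, suspends the independence complex once. Repeat until all degrees are at most three.

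The resulting graph can be drawn in polynomial time on a grid of polynomial size, with vertices at lattice points and edges along internally disjoint lattice paths \cite{TT}. Enlarge the drawing by a factor of $12$. On each edge choose one segment that was a unit segment, and take coordinates in which it runs from $(0,0)$ to $(12,0)$. Replace its part between $(5,0)$ and $(7,0)$ by the detour through $(5,2)$ and $(7,2)$.

Let $W$ be the set of lattice points of the new drawing. Two of them are at distance one only if they are consecutive along an edge. So $G_W$ is a subdivision in which each edge has become a path of length $12k+4\equiv1\pmod 3$. Proposition \ref{csorba} shortens these paths back to edges, and $s$ is the total number of times it has been used.
\end{proof}

\section{Slices}\label{secslices}

From here until the end of Section \ref{secmove}, $X$ is a planar set as in Section \ref{secrips}. List its points from lowest to highest as $w_1,\dots,w_n$. A rising horizontal line has $2n-1$ relevant positions, which we call \emph{times}. At time $2i-1$ it passes through $w_i$, and at time $2i$ it lies between $w_i$ and $w_{i+1}$.

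The \emph{rows} at time $j$ are the points of $X$ on or above the line, and the \emph{columns} are those on or below it. At time $2i-1$ the point $w_i$ is both a row and a column.

\begin{definition}
Let $\Delta$ be the simplex with vertex set $X$. The \emph{slice} $K_j\subset\Delta\times\Delta$ consists of the cells $A\times B$ such that $A$ is a set of rows at time $j$, $B$ is a set of columns at time $j$, and every point of $A$ is near every point of $B$.
\end{definition}

We do not require $A$ or $B$ to be a clique. The next result shows that this does no harm.

\begin{proposition}\label{union}
The union $Q$ of all slices is homotopy equivalent to $\VR(X;1)$.
\end{proposition}

\begin{proof}
Let $Q'$ and $Q''$ be the subcomplexes of $Q$ in which $A$, respectively $B$, is a clique. Suppose that a cell $A\times B$ has a far pair in $A$ and a far pair in $B$. These four points are distinct, because $A$ is completely near $B$, and so they contradict (G3). Hence $Q=Q'\cup Q''$.

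Fix a clique $A$ with lowest point $a$. Let $N_A$ be the set of points that are near all of $A$ and not higher than $a$. It contains $a$. The sets $B$ with $A\times B\subset Q'$ form the simplex on $N_A$. Those with $A\times B\subset Q'\cap Q''$ are the cliques in $N_A$, and they form a cone with apex $a$.

By Lemma \ref{fiber}, the first projection maps both $Q'$ and $Q'\cap Q''$ to $\VR(X;1)$ by homotopy equivalences. Thus $Q'\cap Q''\hookrightarrow Q'$ is a homotopy equivalence. By symmetry so is $Q'\cap Q''\hookrightarrow Q''$. It follows that $Q\simeq Q'\cap Q''\simeq\VR(X;1)$.
\end{proof}

A \emph{zigzag} $Z$ is a sequence of abelian groups $Z_1,\dots,Z_{2n-1}$, with homomorphisms from each even term to its two neighbors. Define
$$\delta_Z\colon\bigoplus_{j\text{ even}}Z_j\longrightarrow\bigoplus_{j\text{ odd}}Z_j$$
by sending an element of $Z_j$ to its image in $Z_{j+1}$ minus its image in $Z_{j-1}$. The kernel and the cokernel of $\delta_Z$ are additive under direct sums of zigzags.

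Since $K_{2i}=K_{2i-1}\cap K_{2i+1}$, the groups $\tilde H_d(K_j)$ form a zigzag, which we call $Z^d$. It is analogous to the levelset zigzag of \cite{CSM}.

\begin{corollary}\label{exact}
For $d\geq2$ there is an exact sequence
$$0\to\coker\delta_{Z^d}\to H_d(\VR(X;1))\to\ker\delta_{Z^{d-1}}\to0.$$
\end{corollary}

\begin{proof}
The times at which a cell of $Q$ belongs to the slice form an interval with odd endpoints. So the cellular chain complexes fit into an exact sequence
$$0\to\bigoplus_{j\text{ even}}C_*(K_j)\to\bigoplus_{j\text{ odd}}C_*(K_j)\to C_*(Q)\to0.$$
Pass to homology and use Proposition \ref{union}.
\end{proof}

\section{Outline of the proof in the plane}\label{secoutline}

We cannot afford to write down bases for the groups in $Z^d$. We shall instead express $Z^d$ as a direct sum in which only polynomially many different summands occur, each of them small.

In Section \ref{secstair} we restrict a slice to the rows on the left of a point $a$ and the columns on the right of a point $b$. Every such \emph{quadrant} is either empty or a wedge of suspensions of smaller quadrants. Iterating gives a tree that may be exponentially large, but at each time there are only $n^2$ different quadrants.

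This suffices to compute the homology of one slice. It does not give the maps between slices, because the pair $(a,b)$ that describes a summand may change with time, and there are exponentially many possible trajectories. The main point, Proposition \ref{links}, is that at each move of the line, and at each level of the tree, \emph{at most one} summand changes its pair. All but $O(n)$ of the trajectories at a given level are therefore constant. Constant trajectories can be collected and counted with multiplicity.

\section{Quadrants and staircases}\label{secstair}

A \emph{corner} is a pair $q=(a,b)\in X\times X$. We order corners by
$$(a,b)\preceq(a',b')\quad\Longleftrightarrow\quad a\leq a'\ \text{ and }\ b\geq b'.$$
The greatest corner is $q_0=(\max X,\min X)$. A \emph{contact} at time $j$ is a corner $(r,c)$ such that $r$ is a row, $c$ is a column and $r\sim c$.

\begin{definition}
The \emph{quadrant} $K_j(q)$ is the subcomplex of $K_j$ formed by the cells $A\times B$ with $(\max A,\min B)\preceq q$.
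\end{definition}

In particular $K_j(q_0)=K_j$. The vertices of $K_j(q)$ are the contacts $u\preceq q$. Two of them span an edge when they have the same row or the same column.

\begin{lemma}\label{contact}
If $u$ is a contact at time $j$, then $K_j(u)$ is contractible.
\end{lemma}

\begin{proof}
Write $u=(r,c)$. Let $K'$ consist of the cells $A\times B$ of $K_j(u)$ with $A$ completely near $c$, and let $K''$ consist of those with $B$ completely near $r$. A cell in neither would have some $a\in A$ far from $c$ and some $b\in B$ far from $r$. Since $a\leq r$, $c\leq b$, $a\sim b$ and $r\sim c$, this contradicts (G1). So $K_j(u)=K'\cup K''$.

Let $A_c$ be the set of all rows $a\leq r$ near $c$. The comparisons
$$A\times B\ \subset\ A\times(B\cup\{c\})\ \supset\ A\times\{c\}\ \subset\ A_c\times\{c\}$$
between order-preserving maps contract the face poset of $K'$. The same argument contracts $K''$. Finally $K'\cap K''$ is contracted by
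$$A\times B\ \subset\ (A\cup\{r\})\times(B\cup\{c\})\ \supset\ \{r\}\times\{c\}.\qedhere$$
\end{proof}

\begin{definition}
The \emph{staircase} of $K_j(q)$ is the list of maximal elements among the contacts $u\preceq q$. These are pairwise incomparable, so they can be written as $u_i=(r_i,c_i)$ with
$$r_1<\dots<r_k,\qquad c_1<\dots<c_k.$$
A \emph{gap} is a pair $(u_i,u_{i+1})$ of consecutive members of the staircase. Its \emph{corner} is $q_i=(r_i,c_{i+1})$.
\end{definition}

Note that $q_i\preceq q$, and that the first entry of $q_i$ is strictly smaller than that of $q$.

Let $u,v\preceq q$ be contacts, and let $z$ be a reduced $(d-1)$-cycle in $K_j(u)\cap K_j(v)$. By Lemma \ref{contact}, $z$ bounds a chain $z_u$ in $K_j(u)$ and a chain $z_v$ in $K_j(v)$. Put
$$\sigma_{u,v}(z)=[z_u-z_v]\in\tilde H_d(K_j(q)).$$
This class does not depend on the chosen chains. Therefore it has the following properties.
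\begin{enumerate}
\item[(S1)] It is natural for inclusions of quadrants, at the same or at different times.
\item[(S2)] It is unchanged if $u$ or $v$ is replaced by a greater contact $\preceq q$.
\item[(S3)] $\sigma_{u,u}(z)=0$, and $\sigma_{u,v}(z)=\sigma_{u,t}(z)+\sigma_{t,v}(z)$ whenever $t\preceq q$ is a contact and $z$ also lies in $K_j(t)$.
\end{enumerate}

\begin{proposition}\label{split}
Let $K_j(q)$ have staircase $u_1,\dots,u_k$. If $k=0$, then $K_j(q)$ is empty. Otherwise
$$K_j(q)\simeq\bigvee_{i=1}^{k-1}\Sigma K_j(q_i).$$
In both cases, for $d\geq0$ the maps $\sigma_{u_i,u_{i+1}}$ give an isomorphism
$$\bigoplus_{i=1}^{k-1}\tilde H_{d-1}(K_j(q_i))\ \cong\ \tilde H_d(K_j(q)).$$
\end{proposition}

\begin{proof}
For every cell $A\times B$ the corner $(\max A,\min B)$ is a contact. Hence $K_j(q)$ is the union of the contractible complexes $K_j(u_i)$. Let $Y_i$ be the union of the first $i$ of them. Then
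$$Y_i\cap K_j(u_{i+1})=\bigcup_{s\leq i}K_j(r_s,c_{i+1})=K_j(q_i).$$
The inclusion of this complex into $Y_i$ factors through $K_j(u_i)$, so it is null-homotopic. Lemma \ref{gluing} gives the wedge decomposition. The Mayer--Vietoris sequence becomes
$$0\to\tilde H_d(Y_i)\to\tilde H_d(Y_{i+1})\to\tilde H_{d-1}(K_j(q_i))\to0,$$
and $\sigma_{u_i,u_{i+1}}$ splits it, up to sign.
\end{proof}

We call $\tilde H_{d-1}(K_j(q_i))$ the \emph{summand} of the gap $(u_i,u_{i+1})$.

\begin{example}
Take a regular hexagon in which only opposite vertices are far. Suppose that $r_1<r_2<r_3$ are above the line and $c_1<c_2<c_3$ are below it. The staircase of the slice is $(r_2,c_1),(r_3,c_2)$, and its gap has corner $(r_2,c_2)$. That quadrant has staircase $(r_1,c_2),(r_2,c_3)$, whose gap has an empty quadrant. So the slice is $\Sigma^2S^{-1}=S^1$. It represents an equator of the octahedron $\VR(X;1)$.
\end{example}

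\begin{remark}
By Lemma \ref{contact} and the fiber theorem, a quadrant is homotopy equivalent to the order complex of its poset of contacts. This poset has dimension at most two, so its order complex is the independence complex of a permutation graph. Przytycki and Silvero decomposed such complexes into wedges of spheres in \cite{PS1}. What we need in addition is the behavior of the decomposition as the line moves.
\end{remark}

Some quadrants contribute nothing when the line passes through a point.

\begin{lemma}\label{trivial}
Suppose that at time $j$ the line passes through $w\in X$. Then $K_j(a,b)$ is empty or contractible in each of the following cases:
\begin{enumerate}
\item[(1)] $a=w$ and $b>w$;
\item[(2)] $a\geq w\geq b$, where $a$ is a row near $w$ and $b$ is a column near $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $(r,c)\preceq(w,b)$ is a contact, then $r\leq w<c$, so $(w,c)$ is a contact by (G2). Thus every member of the staircase has row $w$, and there is at most one.

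(2) We prove by induction on $a$ that the quadrant is contractible. It contains the contacts $(w,b)$ and $(a,w)$. Every contact $(r,c)\preceq(a,b)$ with $r<w$ is smaller than the first of these, and every one with $c>w$ is smaller than the second. So the members $(r_i,c_i)$ of the staircase satisfy $r_i\geq w\geq c_i$. By (G2), $r_i$ and $c_i$ are near $w$. The corner of every gap is therefore again of type (2), with a smaller first entry. Now apply Proposition \ref{split}.
\end{proof}

\section{Moving the line}\label{secmove}

\subsection{One step}

Let $j$ be even and $j'=j\pm1$, and let $w$ be the point on the line at time $j'$. In passing from $j$ to $j'$, the point $w$ becomes a new row if $j'=j-1$, and a new column if $j'=j+1$. Nothing else changes.

\begin{definition}
A \emph{step} is an inclusion $K_j(q)\subset K_{j'}(q')$, where $q\preceq q'=(a',b')$, of one of the following three kinds.
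\begin{itemize}
\item \emph{Initial}: $q=q'=q_0$.
\item \emph{Steady}: $q=q'$, and $a'<w$ or $b'>w$.
\item \emph{Sliding}: $q$ and $q'$ differ in exactly one entry; moreover $a'<w$ if $w$ is a new row, and $b'>w$ if $w$ is a new column.
\end{itemize}
\end{definition}

Consider a step whose two quadrants have staircases $U$ and $U'$. We say that a gap of $U$ \emph{goes to} a gap of $U'$ if, under the isomorphisms of Proposition \ref{split}, its summand is sent into the summand of the latter by the map induced by the inclusion of their quadrants. By (S1), a gap common to $U$ and $U'$ goes to itself. The remaining gaps are described by the next lemma.

\begin{lemma}\label{replace}
Suppose that the staircases are concatenations
$$U=(U_-,V,U_+),\qquad U'=(U_-,V',U_+),$$
and that some $u^*\in V'$ satisfies $v\preceq u^*$ for all $v\in V$. Assume that $u^*$ is first in $V'$ if $U_-\neq\emptyset$, and last in $V'$ if $U_+\neq\emptyset$. Let $u_-$ be the last member of $U_-$ and $u_+$ the first member of $U_+$, when they exist. Then:
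\begin{enumerate}
\item[(1)] the summand of a gap inside $V$ is sent to zero;
\item[(2)] a gap $(u_-,v)$ with $v\in V$ goes to $(u_-,u^*)$, and a gap $(v,u_+)$ with $v\in V$ goes to $(u^*,u_+)$;
\item[(3)] if $V=\emptyset$, the summand of $(u_-,u_+)$ is sent to the summands of $(u_-,u^*)$ and $(u^*,u_+)$ by the sum of the two maps induced by inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
By (S1) and (S2), every member of $V$ can be replaced by $u^*$ in the larger quadrant. This gives (2), and it gives (1) because $\sigma_{u^*,u^*}=0$. In (3), the contact $u^*$ lies between $u_-$ and $u_+$ in the staircase $U'$. Hence the corner of $(u_-,u_+)$ is $\preceq u^*$, and (S3) applies.
\end{proof}

\begin{proposition}\label{links}
For every step one can compute in polynomial time a bijection between some of the gaps of $U$ and some of the gaps of $U'$, whose pairs we call \emph{links}, with the following properties.
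\begin{enumerate}
\item[(a)] For the map $\tilde H_d(K_j(q))\to\tilde H_d(K_{j'}(q'))$ with $d\geq1$, every linked gap of $U$ goes to its partner, and the summand of every unlinked gap of $U$ is sent to zero.
\item[(b)] The quadrants of two linked gaps form a steady or a sliding step.
\item[(c)] If the given step is steady, all these steps are steady. In any case at most one of them is sliding.
\end{enumerate}
\end{proposition}

\begin{proof}
A rotation of the plane by $\pi$ exchanges rows and columns and reverses the order $<$. It preserves quadrants, the order $\preceq$ and the three kinds of steps. So we may assume that $w$ is a new row. Since $d\geq1$, a gap whose quadrant is empty or contractible has zero summand.

\smallskip
\noindent\textbf{Case 1: $a'<w$.} This covers all sliding steps and some steady ones. The new row does not occur in either quadrant, nor in the quadrant of any gap. We link every gap common to $U$ and $U'$ to itself, and these links are steady. If $U=U'$ there is nothing more to do. Otherwise the step is sliding; write $q=(a,b)$.

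Suppose that $a=a'$ and $b'<b$. The new contacts are those with column $<b$. The maximal ones form an initial block $V'$ of $U'$. Let $u^*$ be the last member of this block. A member of $U$ ceases to be maximal exactly when its row is at most that of $u^*$, that is, when it is $\preceq u^*$. So Lemma \ref{replace} applies with $U_-=\emptyset$. Apart from the common gaps, only a gap $(v,u_+)$ can have non-zero image. If there is such a gap, we link it to $(u^*,u_+)$. The two corners have the same second entry, so this link is sliding or steady.

If instead $a<a'$ and $b=b'$, the new maximal contacts form a final block $V'$, and we let $u^*$ be its first member. Lemma \ref{replace} applies with $U_+=\emptyset$. The only possible additional link is from $(u_-,v)$ to $(u_-,u^*)$, and these corners have the same first entry.

\smallskip
\noindent\textbf{Case 2: $a'\geq w$.} Now the step is initial, or it is steady with $b'>w$. In particular $q=q'$. All new contacts have row $w$. If there are any, let $u^*=(w,c^*)$ be the greatest. If there are none, or if $u^*\notin U'$, then $U=U'$. Otherwise Lemma \ref{replace} applies with $V'=(u^*)$, where $V$ consists of the members of $U$ that are $\preceq u^*$.

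We first check that two types of gaps of $U'$ have zero summand.
\begin{itemize}
\item The gap $(u^*,u_+)$. Write $u_+=(r_+,c_+)$, so that $r_+>w$ and the corner of the gap is $(w,c_+)$. If $c_+>w$, use Lemma \ref{trivial}(1). If $c_+\leq w$, then $c_+\sim w$ by (G2), and Lemma \ref{trivial}(2) applies.
\item A gap $((r,c),(r',c'))$ with $r\geq w\geq c'$. Here $r'>r\geq w\geq c'>c$. Applying (G2) to both contacts gives $r\sim w$ and $c'\sim w$, so Lemma \ref{trivial}(2) applies to the corner $(r,c')$.
\end{itemize}

Link every common gap not of the second type to itself. Its corner $(r,c')$ has $r<w$ or $c'>w$, so the link is steady. If $U\neq U'$ and some gap of $U$ begins at $u_-$, link that gap to $(u_-,u^*)$. Both corners have the row of $u_-$ as first entry, and this row is $<w$. So this last link is sliding or steady. Lemma \ref{replace} and the two vanishing statements give (a).

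It remains to see that the last link does not occur when the given step is steady. In that case a contact $(r,c)\preceq q$ with $r<w$ has $c\geq b'>w$. By (G2), $(w,c)$ is a contact at time $j'$, so $(r,c)\preceq u^*$. Hence $U_-=\emptyset$.
\end{proof}

\subsection{Threads}

\begin{definition}
A \emph{thread} $T$ consists of an interval $J$ of times and a corner $q(j)$ for each $j\in J$, such that the quadrants $K_j(q(j))$ at any two consecutive times form a step. The zigzag $Z^d(T)$ has the groups $\tilde H_d(K_j(q(j)))$ for $j\in J$, with the maps induced by inclusion, and is zero outside $J$.
\end{definition}

The \emph{initial thread} $T_0$ has corner $q_0$ at all times, so that $Z^d(T_0)=Z^d$.

Given a thread $T$, consider the gaps of all its quadrants. The links of Proposition \ref{links} arrange them into disjoint maximal chains, where a chain may consist of a single gap. By part (b), the corners along each chain form a thread. We call these threads the \emph{children} of $T$. By Proposition \ref{split} and part (a),
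\begin{equation}\label{children}
Z^d(T)\ \cong\bigoplus_{T'\text{ child of }T}Z^{d-1}(T')\qquad(d\geq1).
\end{equation}

Let $\mathcal T_0=\{T_0\}$, and let $\mathcal T_{k+1}$ be the multiset of all children of members of $\mathcal T_k$. Iterating \eqref{children} gives
\begin{equation}\label{decomposition}
Z^d\ \cong\ \bigoplus_{T\in\mathcal T_d}Z^0(T).
\end{equation}

\begin{proposition}\label{count}
The multiset $\mathcal T_k$ is empty for $k\geq n$. For every $k$ it has $O(n^4)$ distinct members, and their multiplicities are at most $(2n^2)^n$.
\end{proposition}

\begin{proof}
The first entry of the corner decreases strictly from a thread to its child, which proves the first claim. A thread has fewer than $2n$ quadrants, each with fewer than $n$ gaps. So it has at most $2n^2$ children, which bounds the multiplicities.

Fix two consecutive times, and count with multiplicity the members of $\mathcal T_k$ whose step between these times is not steady. For $k=0$ there is one. By Proposition \ref{links}(c), this number does not increase with $k$.

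Hence at most $2n-2$ members of $\mathcal T_k$ have a sliding step. Every other member has a constant corner, and is determined by that corner and its interval. There are $n^2$ corners and $O(n^2)$ intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmplane}]
The relation $\sim$ and the two orders are found by rational arithmetic. The groups $H_0$ and $H_1$ are computed from the $2$-skeleton, which has polynomial size. All groups $H_d$ with $d\geq n$ vanish.

We store $\mathcal T_k$ as a list of distinct threads with multiplicities. To obtain $\mathcal T_{k+1}$, compute the children of each listed thread, give them the multiplicity of their parent, and merge equal threads by adding multiplicities. By Propositions \ref{links} and \ref{count}, all the lists are obtained in polynomial time.

For a thread $T$, the zigzag $Z^0(T)$ depends only on the connected components of its quadrants. These are read from the $1$-skeleta, which have at most $n^2$ vertices. So $\delta_{Z^0(T)}$ is an explicit matrix of polynomial size with entries in $\{0,\pm1\}$. Its kernel and cokernel are found in polynomial time from the Smith normal form \cite{KB}.

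By \eqref{decomposition}, the groups in $Z^{d-1}$ are free abelian, and hence so is $\ker\delta_{Z^{d-1}}$. The sequence in Corollary \ref{exact} therefore splits. For $d\geq2$ we get
\begin{equation}\label{formula}
H_d(\VR(X;1))\ \cong\ \bigoplus_{T\in\mathcal T_d}\coker\delta_{Z^0(T)}\ \oplus\bigoplus_{T\in\mathcal T_{d-1}}\ker\delta_{Z^0(T)}.
\end{equation}
The right side is given by polynomially many known groups with known multiplicities.
\end{proof}

The whole procedure is summarized below.

\vspace{0.4cm}
\hrule
\vspace{0.22cm}

\noindent\textbf{Input}: a finite set $X\subset\Q^2$ and a scale $\rho$ \vspace{0.15cm}

$\bullet$ Find the near pairs, and sort $X$ by each coordinate \vspace{0.15cm}

$\bullet$ Compute $H_0$ and $H_1$ from the $2$-skeleton, and set $\mathcal T_0=\{T_0\}$ \vspace{0.15cm}

$\bullet$ For $k=1,\dots,n-1$: \vspace{0.15cm}

\hspace{0.4cm} $\cdot$ link the gaps of each thread of $\mathcal T_{k-1}$ (Proposition \ref{links}) \vspace{0.15cm}

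\hspace{0.4cm} $\cdot$ collect the children, with multiplicities, into $\mathcal T_k$ \vspace{0.15cm}

\hspace{0.4cm} $\cdot$ compute $\ker\delta_{Z^0(T)}$ and $\coker\delta_{Z^0(T)}$ for each distinct $T\in\mathcal T_k$ \vspace{0.15cm}

\noindent\textbf{Return} $H_0$, $H_1$ and the groups given by \eqref{formula}

\vspace{0.22cm}
\hrule
\vspace{0.2cm}

\section{Points in three dimensions}\label{secthree}

In $\R^3$ a grid graph can be realized as a graph of far pairs, by placing its two color classes on opposite caps of an approximate sphere. Antipodal constructions of this type are used for the maximum clique problem in \cite{BBBCT}.

\begin{lemma}\label{caps}
Given a finite set $W\subset\Z^2$, one can find in polynomial time a set $X\subset\Q^3$ and a rational $\rho$ such that $\VR(X;\rho)$ is isomorphic to $I(G_W)$.
\end{lemma}

\begin{proof}
Choose an integer $M\geq2$ with $|p|^2\leq M$ for all $p\in W$. Let $\varepsilon(p)=(-1)^{p_1+p_2}$, and put
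$$\varphi(p)=\varepsilon(p)\Big(p_1,\ p_2,\ M-\frac{|p|^2}{2M}\Big),\qquad X=\varphi(W),\qquad\rho=2M-\frac1{2M}.$$
The map $\varphi$ is injective, and $4M^2-2<\rho^2<4M^2-1$.

If $\varepsilon(p)=\varepsilon(q)$, then $p$ and $q$ are not adjacent in $G_W$, and
$$|\varphi(p)-\varphi(q)|^2\leq4M+\tfrac14<\rho^2.$$
If $\varepsilon(p)\neq\varepsilon(q)$, write $S=|p|^2+|q|^2\leq2M$. Then
$$|\varphi(p)-\varphi(q)|^2=|p+q|^2+\Big(2M-\frac S{2M}\Big)^2=4M^2-|p-q|^2+\frac{S^2}{4M^2}.$$
When $p$ and $q$ are adjacent, this is at least $4M^2-1$. Otherwise $|p-q|^2\geq5$ by parity, and it is at most $4M^2-4$. So the far pairs of $X$ are exactly the edges of $G_W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmspace}]
Let $\Gamma$ be a planar graph with $N\geq2$ vertices. Apply Proposition \ref{grid} to $G_\Gamma$, and then Lemma \ref{caps}. In polynomial time we obtain $X$, $\rho$ and $s$ with $\VR(X;\rho)\simeq\Sigma^sI(G_\Gamma)$. By Proposition \ref{covers}, for $0\leq k\leq N$ the group
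$$H_{2N-k-1+s}(\VR(X;\rho))$$
is free, and its rank is the number of vertex covers of $\Gamma$ of size $k$.

Deciding whether a planar graph has a vertex cover of size $k$ is NP-complete \cite{GJS}. This proves the first claim. Counting all vertex covers of a planar graph is \#P-complete \cite{Va}, and this number is the sum of the above ranks over $k$. This proves the second claim, for polynomial time Turing reductions.
\end{proof}

Since these homology groups are free, Theorem \ref{thmspace} also holds with coefficients in any field.

\section{Concluding remarks and future directions}\label{secfinal}

\subsection{Contractibility and persistence}

\begin{proof}[Proof of Corollary \ref{corintro}]
(a) The fundamental group of each component is free \cite{CSEG}. If the complex has the homology of a point, it is therefore simply connected, and hence contractible by the theorems of Hurewicz and Whitehead. So contractibility can be read from Theorem \ref{thmplane}.

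(b) The algorithm needs only comparisons of squared distances, so it applies at each of the $\binom n2$ scales at which an edge appears. Suppose that the edge $pq$ appears, changing the complex from $Y$ to $Y'$. Its link $L$ is the Vietoris--Rips complex of the other points near both $p$ and $q$, and $H_d(Y',Y)\cong\tilde H_{d-2}(L)$. Theorem \ref{thmplane} gives the Betti numbers $b_d$ of $Y$ and $Y'$, and the reduced Betti numbers $\tilde b_d$ of $L$.

Let $\beta_d$ and $\gamma_d$ be the dimensions of the cokernel and the kernel of $H_d(Y;\Q)\to H_d(Y';\Q)$. These are the numbers of bars that begin and end at this scale. The exact sequence of the pair gives
$$\beta_d+\gamma_{d-1}=\tilde b_{d-2}(L),\qquad\beta_d-\gamma_d=b_d(Y')-b_d(Y).$$
Starting from $\gamma_{-1}=0$, these equations determine all $\beta_d$ and $\gamma_d$.
\end{proof}

The argument does not match births with deaths. We do not know whether the full barcode of a planar set, in all degrees and with multiplicities in binary, can be computed in polynomial time.

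\subsection{Remarks on the algorithm}

The metric enters the proof of Theorem \ref{thmplane} only through Lemma \ref{geometry}. That lemma holds for every norm invariant under the reflections in the two coordinate axes, with $f$ taken to be the upper boundary of the unit ball. So the algorithm applies to all $\ell_p$ norms, once the near pairs are given.

The algorithm of \cite{PS2} is polynomial because its computation tree branches at most three times. Our tree may branch at every level. It can be handled because its subtrees repeat, and Proposition \ref{links}(c) shows that they still repeat when the line moves. We have made no attempt to optimize the exponent.

Finally, our algorithm needs the two coordinate orders. It would be interesting to know whether the homology of the clique complex of a unit disk graph can be computed in polynomial time from the abstract graph alone.

\end{document}
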